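\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\hyp}{{}_2F_1}
\begin{document}

\begin{center}
{\Large Three-Loop Interactions and Conformal Symmetry\\
in D-Particle Dynamics}

\vspace{0.6cm}
Claude. Autonomous unpublished manuscript

\vspace{0.8cm}
Abstract
\end{center}
We determine the bosonic effective action of a probe D-particle in the
supersymmetric matrix model through three loops and eight derivatives,
for an arbitrary distribution of static sources. Supersymmetry and a
shift of dimension reduce the problem to a known four-point amplitude.
At two loops the result agrees with the direct calculation of Becker
and Becker once recoil is included. At three loops the $v^8$ term is
the one required by the generalized conformal symmetry of Jevicki and
Yoneya, plus a nonzero correction which we give in closed form. The
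conjecture that the $L$-loop $v^{2L+2}$ terms reproduce the
supergravity probe action therefore fails at $L=3$. For coincident
sources, defined by dimensional continuation, the coefficient of
$\lambda^3v^8/r^{21}$ is $39732525/16384$ instead of $16875/1024$.
We also derive the corresponding correction to the special conformal
transformation.

\section{Introduction}

In Matrix theory \cite{bfss} the gravitational force between
D-particles arises from loops of the open strings that connect them.
The simplest test of this mechanism is the motion of a light probe past
a heavy source. Supergravity gives the Lagrangian \cite{bbpt}
\begin{equation}
g^2L_{\rm sugra}=\frac{1-\sqrt{1-hv^2}}{h}
=\frac{v^2}{2}+\frac{hv^4}{8}+\frac{h^2v^6}{16}+\frac{5h^3v^8}{128}+\cdots,
\qquad h=\frac{15\lambda}{2r^7},
\label{sugra}
\end{equation}
where $\lambda=g^2N$ and $N$ is the number of source particles. The
term $h^Lv^{2L+2}$ has the coupling dependence of an $L$-loop diagram.
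It was conjectured \cite{bbpt,ct} that the matrix model reproduces
this term for every $L$.

Jevicki and Yoneya \cite{jy}, adapting an argument of Maldacena
\cite{mal}, found a reason to expect this. They showed that
(\ref{sugra}) is fixed by the non-renormalization of the kinetic term
together with a generalized conformal symmetry, whose special conformal
transformation is
\begin{equation}
\delta t=-(t^2+a),\qquad \delta x=2tx,\qquad \delta g^2=6tg^2,
\qquad a=\frac{3\lambda}{r^5}.
\label{sct}
\end{equation}
They took the field-dependent term $a$ from supergravity, and left open
whether it is corrected in the matrix model.

The term $a$ was later derived at one loop and leading order in
velocity \cite{jky}. The $v^4$ and $v^6$ terms have been computed
\cite{dkps,bb1,bbpt,oy1}, and for two particles they are protected by
supersymmetry \cite{pss}. At three loops Dine, Echols and Gray
\cite{deg} examined particular tensor structures involving several
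moving particles with a hierarchy of separations. They found agreement
with supergravity for some $v^8$ structures, and reported $v^6$ terms
with no apparent counterpart. As far as we know, the three-loop $v^8$
term of the probe action has not been determined. See \cite{taylor}
for a review, and \cite{bpt} for the same question for D3-branes.

Does the matrix model then give the fourth term of (\ref{sugra})? In
this paper we compute that term and find that it does not. We assume
neither the transformation (\ref{sct}) nor radial motion, and we allow
the sources to be placed arbitrarily.

Our method is to lift the problem to three dimensions, where the probe
has scattering amplitudes. There supersymmetry fixes its action through
eight derivatives in terms of the four-point amplitude, whose
three-loop integrand is known. We then return to one dimension by
Tarasov's dimension shift \cite{tarasov}. The use of superamplitudes
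and of superconformal representation theory to constrain such actions
follows \cite{lswy,cdi}. The closest earlier result is that of Bianchi
et al.\ \cite{bianchi}, who used conformal soft theorems and
supersymmetry to express the eight-derivative dilaton action of
four-dimensional ${\cal N}=4$ Yang-Mills theory through one four-point
coefficient. Those soft theorems are not available for D-particles.

We work throughout in perturbation theory, with the usual
supersymmetric regularization by dimensional reduction. The result is
stated in section 2 and derived in sections 3 and 4. Section 5 tests it
at two loops. Section 6 evaluates the three-loop term and returns to
the conformal symmetry.

\section{Effective action of a probe D-particle among static sources}

We take the $U(N+1)$ model
\begin{equation}
S=\frac1{g^2}\int dt\,\Tr\Bigl(\frac12(D_tX_i)^2+\frac14[X_i,X_j]^2
+\mbox{fermions}\Bigr)
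\end{equation}
in the background $X={\rm diag}(x(t),y_1,\ldots,y_N)$. This is the
reduction of ten-dimensional super Yang-Mills theory to $d=1$
dimension. We shall also use the reduction to other $d$, normalized in
the same way.

Let $N\to\infty$ at fixed $\lambda$, with the $y_i$ smoothly
distributed in a bounded region which the probe avoids. The leading
effective action is of order $1/g^2$. Its $L$-loop term comes from
planar diagrams with one face on the probe and $L$ faces on the
sources. Probe loops and the recoil of the sources are suppressed by
$1/N$, so this action is to be used classically. It has a local
derivative expansion, because all lines around the probe face of a
one-particle irreducible diagram are massive.

The $L$-loop term is an $L$-fold sum over sources of a symmetric
kernel. Since the distribution is arbitrary, we shall in fact determine
the kernels. These also have a meaning at finite $N$. An $L$-loop
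diagram has at most $L+1$ faces, with equality only if it is planar, so
the kernel gives the whole $L$-loop interaction of the probe with $L$
distinct static particles.

The off-shell action depends on the gauge, so we compare actions
through the scattering phase $\chi(b,v)$. This is the sum of the
connected tree diagrams of the effective action expanded about
$x=b+vt$, with the time-symmetric propagator. It includes the recoil of
the probe \cite{oy2}. The line $b+vt$ is the mean of the incoming and
outgoing asymptotes, and the derivatives of $\chi$ give their
difference. Hence $\chi$ is unchanged by local field redefinitions that
vanish at large distance.

To each source face $a=1,\ldots,L$ we attach a Euclidean loop momentum
$k_a$ and a source position $y_a$, and we write
\begin{equation}
z_a=(k_a,\,y_a-x)\in{\mathbb R}^{10},\qquad u_a=z_a^2,\qquad
z_{ab}=z_a-z_b,\qquad
\int_a=2g^2\sum_{y_a}\int\frac{d^dk_a}{(2\pi)^d}.
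\end{equation}
Let $\Delta$ be the Laplacian in $x$, and define
\begin{equation}
h=24\int_1\frac1{u_1^4},\qquad
T=\int_{123}Y,\qquad
Y=\frac1{u_1^2u_2^2u_3^2\,z_{12}^2z_{13}^2z_{23}^2},
\label{hT}
\end{equation}
\begin{equation}
C=\frac1{12}\int_1\frac1{u_1^6}
+\int_{12}\frac1{u_1^4u_2^3z_{12}^2}-\frac1{24}\Delta T .
\label{C}
\end{equation}
For $d=1$, $h=\frac{15}2g^2\sum_i|x-y_i|^{-7}$ is the harmonic function
of the supergravity solution.

Our main result is the following. {\it Through three loops and eight
derivatives, the bosonic probe action of the matrix model has the same
scattering phase as}
\begin{equation}
g^2L=\frac{v^2}2+\frac h8v^4+\frac{h^2}{16}v^6
+\Bigl(\frac{5h^3}{128}+\frac1{32}\Delta^2C\Bigr)v^8 .
\label{main}
\end{equation}
In particular the three-loop part of $g^2L$ is
\begin{equation}
\Bigl(\frac{5h^3}{128}-\frac1{768}\Delta^3T\Bigr)v^8 .
\label{three}
\end{equation}

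\section{Low-energy expansion of the four-point amplitude}

We first show that $h$ and $C$ are coefficients in the amplitude for
four massless quanta on a probe brane. We shall need the case $d=3$,
but the calculation does not depend on $d$.

Write the external momenta as $p_i=\xi_i-\xi_{i+1}$, with mostly plus
signature, and put
\[
s_1=(\xi_1-\xi_3)^2,\qquad s_2=(\xi_2-\xi_4)^2,\qquad s_3=-s_1-s_2,
\qquad D_{ai}=(z_a-\xi_i)^2 .
\]
The planar color-ordered superamplitude is the tree superamplitude
times $1-s_1s_2\,m(s_1,s_2)$. Through three loops $m$ is given by the
box, the two ladders and the tennis-court integral \cite{bry}:
\begin{align}
m^{(1)}&=\int_1\frac1{D_{11}D_{12}D_{13}D_{14}},\nonumber\\
m^{(2)}&=-s_1\int_{12}\frac1{D_{11}D_{12}D_{13}\,z_{12}^2\,D_{21}D_{23}D_{24}}
+(s_1\leftrightarrow s_2),\nonumber\\
m^{(3)}&=s_1^2\int_{123}
\frac1{D_{11}D_{12}D_{13}\,z_{12}^2\,D_{21}D_{23}\,z_{23}^2\,D_{31}D_{33}D_{34}}
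\label{integrand}\\
&\quad+2s_1\int_{123}
\frac{D_{32}}{D_{11}D_{12}D_{22}D_{23}D_{31}D_{33}D_{34}\,z_{12}^2z_{13}^2z_{23}^2}
+(s_1\leftrightarrow s_2).\nonumber
\end{align}
These integrands hold with ten-dimensional loop variables, and so on
the Coulomb branch \cite{tend}.

The product ${\cal K}$ of $s_1s_2$ and the tree superamplitude is the
permutation-symmetric $F^4$ vertex. When all four quanta lie on one
probe, the amplitude is proportional to ${\cal K}{\cal A}$, where
\begin{equation}
{\cal A}=m(s_1,s_2)+m(s_2,s_3)+m(s_3,s_1).
\end{equation}
Terms linear in the $s_i$ cancel in this sum. We need the quadratic
terms.

At one loop, Feynman parameters give
\begin{equation}
m^{(1)}=\int_1\Bigl(\frac1{u_1^4}-\frac{s_1+s_2}{5u_1^5}
+\frac{2s_1^2+2s_2^2+s_1s_2}{42u_1^6}+\cdots\Bigr).
\end{equation}
Thus ${\cal A}^{(1)}=h/8+\frac1{12}\sum_is_i^2\int_1u_1^{-6}+\cdots$.

At higher loops choose the origin so that $\xi_3=-\xi_1$. Then
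\begin{equation}
\xi_1^2=-\xi_2^2=-\xi_4^2=\frac{s_1}4,\qquad
\xi_1\cdot\xi_2=\xi_1\cdot\xi_4=0,\qquad
\xi_2\cdot\xi_4=\frac{s_3-s_2}4 .
\label{kin}
\end{equation}
Each term displayed in $m^{(2)}$ and $m^{(3)}$ occurs twice in
${\cal A}$, with $s_2$ and $s_3$ exchanged. We may therefore drop
$\xi_2\cdot\xi_4$ and multiply by two. We expand with
\begin{equation}
\log\frac{u_a}{D_{ai}}=n_a\cdot\xi_i-\frac{\xi_i^2}{u_a}
+\frac12(n_a\cdot\xi_i)^2+\cdots,\qquad n_a=\frac{2z_a}{u_a},
\end{equation}
and use the fact that $n_a^\mu n_b^\nu$ integrates to a multiple of
$\eta^{\mu\nu}$.

In the two-loop ladder the terms quadratic in the $n_a$ are
proportional to $\xi_1^2+\xi_2^2$ or $\xi_1^2+\xi_4^2$, and vanish. The
remaining relative correction is
$-\frac14s_1(u_1^{-1}+u_2^{-1})$. The coefficient of $\sum s_i^2$ in
${\cal A}^{(2)}$ is therefore the second term of (\ref{C}).

The tennis-court integrand reduces to $Y$ at $\xi_i=0$. As $Y$ is
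symmetric in the three loops, we can replace $n_a^\mu n_b^\nu$ by
$\alpha\eta^{\mu\nu}$ for $a=b$ and by $\beta\eta^{\mu\nu}$ for
$a\ne b$. The terms quadratic in the $n_a$ add up to
\[
(3\alpha-\beta)\xi_1^2+(2\alpha-\beta)\xi_2^2+\alpha\xi_4^2=0,
\]
and the remaining relative correction is $-s_1/2u_3$. Including the
ladder, the coefficient of $\sum s_i^2$ in ${\cal A}^{(3)}$ is
\begin{equation}
2\int_{123}Y\Bigl(\frac{z_{13}^2}{u_1u_3}-\frac1{u_3}\Bigr).
\label{c3}
\end{equation}

Under the integrals we may replace $\Delta$ by the ten-dimensional
Laplacian for a common shift of the $z_a$, since the derivatives along
the momenta integrate to zero. This Laplacian sends $u^{-n}$ to
$4n(n-4)u^{-n-1}$. Using $2z_a\cdot z_b=u_a+u_b-z_{ab}^2$, we get
\begin{equation}
\Delta T=16\int_{123}Y\Bigl(\sum_a\frac1{u_a}
-\sum_{a<b}\frac{z_{ab}^2}{u_au_b}\Bigr).
\end{equation}
So (\ref{c3}) equals $-\Delta T/24$, and through three loops
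\begin{equation}
{\cal A}=\frac h8+C\,(s_1^2+s_2^2+s_3^2)+O(s^3).
\label{amp}
\end{equation}

To fix normalizations we shall use the one-loop phase for a single
source in $d=1$ \cite{dkps},
\begin{equation}
\chi^{(1)}=\int_0^\infty\frac{d\sigma}\sigma\,e^{-\sigma b^2}\,
\frac{8\sin^4(\sigma v/2)}{\sin\sigma v}
=\frac{v^3}{b^6}+\frac{3v^7}{2b^{14}}+\cdots .
\end{equation}
It is the phase of the Lagrangian
\begin{equation}
g^2L^{(1)}=\frac h8v^4+\frac{21}2v^8\int_1\frac1{u_1^8}+\cdots .
\label{oneloop}
\end{equation}
In this form the result holds for every $d$, since spatial loop momenta
simply add to $b^2$.

\section{Supersymmetry and the eight-derivative interactions}

\subsection{The probe in three dimensions}

Let $d=3$ and dualize the photon on the probe. The fields are then
eight scalars $\phi^I$ and eight fermions, and no coefficient function
depends on $\phi^8$. Define the {\it order} of a term to be the number
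of derivatives plus half the number of fermions. With sixteen
supercharges the action is free through order two \cite{seiberg}. The
first seven flat coordinates are the position $x$ which enters the BPS
masses $|x-y_i|$. The tree amplitudes about each vacuum obey the linear
supersymmetry Ward identities.

By an {\it invariant} we mean a Lorentz-invariant interaction which is
supersymmetric under the free transformations, modulo total derivatives
and the free field equations. Equivalently, it is a collection of
contact superamplitudes. After a Taylor expansion about a vacuum, it is
a deformation of the free ${\cal N}=8$ superconformal theory.

Cordova, Dumitrescu and Intriligator \cite{cdi} have classified the
supersymmetric deformations of three-dimensional ${\cal N}=8$
superconformal theories. Let $J$ denote the first entry of the
$so(8)$ highest weight of a superconformal primary ${\cal O}$, with the
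supercharges $Q$ in the vector representation. We use the following
parts of their result.
\begin{itemize}
\item Every deformation descends from a Lorentz-scalar primary. Either
it is a D-term $Q^{16}{\cal O}$, where ${\cal O}$ has dimension greater
than $J+1$, or ${\cal O}$ has dimension exactly $J$.
\item A primary of dimension $J$ with Dynkin labels $(0,0,n,0)$ gives
only a mass term $Q^2{\cal O}$ when $n=2$, and an F-term $Q^8{\cal O}$
in the representation $(0,0,n-4,0)$ when $n\ge4$.
\end{itemize}

In the free theory the scalars have dimension $\frac12$, the fermions
have dimension $1$, and both have weights $\pm\frac12$. A primary of
dimension $J$ is thus a harmonic polynomial in $\phi$, with labels
$(0,0,n,0)$. Each $Q$ raises the order by $\frac12$. It follows that
there are only two families of invariants with order greater than two
and at most eight. These are the F-terms, of order four, and the
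D-terms $Q^{16}F(\phi)$, of order eight.

The F-terms are realized by the supermembrane \cite{bst}. Put it, in
static gauge, in the background of parallel membranes \cite{ds} with a
positive harmonic function $H$. This gives an action $S_M[H]$ with
sixteen supersymmetries, whose bosonic part is
\begin{equation}
S_M[H]=\frac1{g^2}\int d^3x\,\frac1H
\Bigl(1-\sqrt{-\det(\eta_{\mu\nu}+H\partial_\mu\phi^I\partial_\nu\phi^I)}\Bigr).
\label{membrane}
\end{equation}
It has no potential and a flat metric, so it too is free through order
two. Its four-point amplitude in the vacuum $\phi$ is exactly a
constant times $H(\phi){\cal K}$. The Taylor coefficients of $H$ contain
each $(0,0,n,0)$ once, so the order-four terms of these actions span
all the F-terms.

Next consider $Q^{16}F$. A polynomial with $\Delta^2F=0$ is a sum of
harmonic polynomials and of $\phi^2$ times harmonic polynomials. These
have dimensions $J$ and $J+1$, and give no D-term. In particular only
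the singlet $(\phi^2)^2$ gives a D-term with four fields. Since
${\cal K}\sum s_i^2$ is a nonzero invariant of order eight, it must be
that D-term. We can therefore normalize $Q^{16}$ so that adding
$g^{-2}\int Q^{16}F$ to the action adds $\Delta^2F\sum s_i^2$ to
${\cal A}$.

Combining the two cases gives the fact that we need. {\it An invariant
of order greater than two and at most eight is trivial if its
four-point amplitude vanishes in every vacuum.}

Now compare the effective action of the gauge theory with
\begin{equation}
S'=S_M[H]+\frac1{g^2}\int d^3x\,Q^{16}F,\qquad \Delta^2F=C .
\label{ref}
\end{equation}
Here $H$ is the constant multiple of $h$ that reproduces the first term
of (\ref{amp}). To obtain $F$, continue $C$ smoothly through the source
region and convolve it with the Green function of $\Delta^2$ on
${\mathbb R}^7$. Then $F$ falls off at infinity. The action $S'$ is
supersymmetric through order eight, and by (\ref{amp}) it has the same
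four-point amplitude as the gauge theory to this order in every vacuum.

Suppose that the two actions agree below order $k$, where $2<k\le8$,
and let $I$ be their difference at order $k$. An exchange diagram
containing $I$ has order greater than $k$. The contact amplitudes of
$I$ are therefore the differences between the order-$k$ amplitudes of
the two theories. So $I$ is an invariant with vanishing four-point
amplitude. Hence it is trivial, and a field redefinition removes it. By
induction the gauge theory is equivalent to $S'$ through order eight.

To conclude that the phases agree, we must check that the bosonic
redefinitions fall off at infinity. Take the monomials in $I$ with the
smallest number $n$ of differentiated scalars. With their coefficient
functions frozen at any point, they have zero $n$-point amplitude. They
are then a total derivative plus terms containing
$\Box\phi$.\footnote{The total derivative needs no undifferentiated
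field. For $n\ge4$, the change of its current under a constant shift of
$\phi$ is a conserved current with at least three fields. In a free
theory this is an improvement term and can be subtracted. For $n\le3$
one integrates by parts directly, except for a Wess-Zumino term given by
a three-form on the target. Its four-point amplitude vanishes only if
the form is closed, and then it does not affect the field equations.}
Restoring the dependence on $\phi$, we remove them at the cost of
monomials with larger $n$. This ends after at most $k$ steps. The
coefficients of the redefinition are linear in those of $I$ and their
derivatives, so they fall off as required.

It remains to evaluate (\ref{ref}) for spatially homogeneous motion
with constant $\phi^8$. The membrane action becomes (\ref{sugra}) with
$H$ in place of $h$. The D-term contributes to $\chi$ at order eight
only through its value on the line $b+vt$. There $Q^{16}F$ is an
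$SO(8)$-invariant expression of degree eight in $v$, with eight
derivatives on $F$:
\begin{equation}
Q^{16}F=\sum_{j=0}^4\kappa_j\,(v\cdot\partial)^{2j}(v^2\Delta)^{4-j}F .
\end{equation}
The $\kappa_j$ are pure numbers. The terms with $j>0$ are total time
derivatives, which leaves $\kappa_0v^8\Delta^2C$.

The one-loop result fixes the two constants. The $v^4$ term of
(\ref{oneloop}) gives $H=h$. Since
\begin{equation}
\Delta^2\,\frac1{12}\int_1\frac1{u_1^6}=\frac{48\cdot84}{12}\int_1\frac1{u_1^8}
=336\int_1\frac1{u_1^8},
\end{equation}
its $v^8$ term gives $\kappa_0=21/672=1/32$. This establishes
(\ref{main}) for $d=3$.

\subsection{Reduction to D-particles}

Consider the $L$-loop kernel $\chi_L$ of the phase in $d=1$, at a fixed
order in $v$ and with $L\le3$. Let $w_a\in{\mathbb R}^8$ be the
component of $y_a-b$ orthogonal to $v$, and hold the components along
$v$ fixed. By rotation invariance the kernel is a function of the Gram
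matrix $G_{ab}=w_a\cdot w_b$.

The planar Feynman rules in $d=3$ are the same, except that the spatial
momenta $\vec k_a$ replace two of the components of $w_a$
\cite{taylorT}. This is also true of the tree diagrams that make up
$\chi$, with the spatial gauge field of the probe replacing two of its
coordinates. Therefore
\begin{equation}
\chi_L^{d=3}(G_{ab})=\int\prod_{a=1}^L\frac{d^2\vec k_a}{(2\pi)^2}\;
\chi_L^{d=1}(G_{ab}+\vec k_a\cdot\vec k_b).
\label{lift}
\end{equation}

This relation can be inverted. With Schwinger parameters, each diagram
is a superposition of functions $P(G)e^{-{\rm tr}AG}$, where $A$ is a
positive matrix and $P$ is a polynomial. The polynomial can be written
as derivatives with respect to $A$. The Gaussian integral (\ref{lift})
multiplies $e^{-{\rm tr}AG}$ by $(4\pi)^{-L}/\det A$. The operator
$\det(-\partial_G)$, with
$(\partial_G)_{ab}=\frac12(1+\delta_{ab})\partial/\partial G_{ab}$,
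multiplies it by $\det A$. Hence
\begin{equation}
\chi_L^{d=1}=(4\pi)^L\det(-\partial_G)\,\chi_L^{d=3}.
\label{shift}
\end{equation}
This is the dimension shift of \cite{tarasov}. It holds diagram by
diagram between dimensions $1-2\epsilon$ and $3-2\epsilon$, so
ultraviolet divergences of individual three-dimensional diagrams do not
affect it.

In $d=3$ the $w_a$ lie in ${\mathbb R}^6$, so $G$ ranges over all
positive $L\times L$ matrices and the derivatives in (\ref{shift}) can
be taken. The phase of the Lagrangian (\ref{main}) is built from
integrals of the same type, and obeys (\ref{shift}) as well. The two
phases agree for $d=3$, and hence for $d=1$. This completes the
derivation of (\ref{main}).

\section{Comparison with the two-loop effective action}

No two-loop result on D-particle scattering was used above, so the
two-loop $v^8$ term provides an independent test. It is known for
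coincident sources, which we must first define.

Integrating the kernels over $d-1$ further directions, as in
(\ref{lift}), extends (\ref{main}) to general $d$. For $3<d<6$ the
integrals (\ref{hT}) and (\ref{C}) converge with all $y_i=0$. We define
coincident D-particles by continuing from there to $d=1$. This discards
power infrared divergences, and turns the massless propagator into
$-|t|/2$.

Set $r=|x|=1$. The Fourier transforms of $(\omega^2+1)^{-n}$ are, for
$t>0$,
\begin{gather}
G_1=\frac{e^{-t}}2,\qquad G_2=\frac{1+t}4e^{-t},\qquad
G_3=\frac{3+3t+t^2}{16}e^{-t},\nonumber\\
G_4=\frac{15+15t+6t^2+t^3}{96}e^{-t}.
\label{G}
\end{gather}
The two-loop part of $C$ is
$-4\lambda^2r^{-14}\int_0^\infty dt\,t\,G_3G_4=-\frac{75}{256}\lambda^2r^{-14}$.
Since $\Delta r^{-n}=n(n-7)r^{-n-2}$, equation (\ref{main}) predicts
\begin{equation}
g^2L^{(2)}=\frac{225}{64}\frac{\lambda^2v^6}{r^{14}}
-\frac{33075}{256}\frac{\lambda^2v^8}{r^{18}} .
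\label{predict}
\end{equation}
The rest of this section uses Euclidean time $\tau$. In the Euclidean
Lagrangian both terms of (\ref{predict}) have a plus sign.

Becker and Becker give the one-particle irreducible two-loop action on
a straight line to all orders in $v$. Equations (5) and (6) of
\cite{bb2} express it through ${}_3F_2$ series depending on
$\zeta=b^2/2v$. We write each ratio of $\zeta$-dependent gamma
functions in these series as a beta integral, and use
\[
\hyp(\alpha,\beta;2\beta;1-e^{-\theta})
=e^{\alpha\theta/2}\,\hyp(\alpha,2\beta-\alpha;\beta+\tfrac12;-\nu),
\qquad \nu=\sinh^2\frac\theta4 .
\]
Keeping the terms odd in $v$, as they prescribe, their expression becomes
\begin{equation}
\sqrt{2\pi}\,v^{-3/2}\int_0^\infty d\theta\,
\frac{e^{-\zeta\theta}R}{\sqrt{2\sinh(\theta/2)}},
\end{equation}
where, with $E=\hyp(\frac32,\frac32;2;-\nu)$,
\begin{align}
R={}&-4E-\frac{45}8\nu(1+\nu)\,\hyp(\tfrac72,\tfrac32;3;-\nu)
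+\frac8{\sqrt{1+\nu}}\nonumber\\
&+\frac{49\cosh\theta-137}{24}\,\hyp(\tfrac12,\tfrac12;1;-\nu)
-\frac13\bigl[1+2\nu+4\nu(1+\nu)\partial_\nu\bigr](E\cosh\theta)\nonumber\\
={}&-\frac5{32}\nu^3-\frac{475}{2048}\nu^4+\cdots .
\end{align}
The integrand is thus proportional to
$e^{-\zeta\theta}\theta^{11/2}(1+\frac{413}{3072}\theta^2+\cdots)$. The
first term is the known $v^6$ term of (\ref{predict}) \cite{bbpt}.
Relative to it, the second corresponds to the Euclidean Lagrangian
\begin{equation}
\frac{216825}{2048}\frac{\lambda^2v^8}{r^{18}} .
\label{1pi}
\end{equation}

To this we must add the recoil term
$\frac12\int d\tau\,\ddot x\cdot\partial_\tau^{-2}\ddot x$. The one-loop
acceleration is given by Okawa and Yoneya, in equation (3.66) of
\cite{oy2}:
\begin{equation}
\ddot x=32\lambda\int_0^\infty d\sigma\,\sinh^3\frac{\sigma v}2
\Bigl(x\sinh\frac{\sigma v}2+\hat v\cosh\frac{\sigma v}2\,\partial_\tau\Bigr)
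\sqrt{\frac v{2\pi\sinh2\sigma v}}\;e^{-\sigma b^2-v\tau^2\tanh\sigma v}.
\end{equation}
Here $x=b+v\tau$, $b\cdot v=0$, and $\hat v$ is the unit vector along
$v$. Expanding at fixed $x$ gives
\begin{equation}
\ddot x=\frac{105}{16}\lambda v^4\,\frac{b-3v\tau}{r^9}
+\partial_\tau^2\Bigl(\frac{315}{128}\lambda v^4\,\frac{b-3v\tau}{r^{11}}\Bigr)+\cdots .
\end{equation}
The first term is the force due to $hv^4/8$, so its square occurs
equally in the phase of (\ref{main}). The cross term is
\begin{equation}
\frac{33075}{2048}\lambda^2v^8\,\frac{b^2+9v^2\tau^2}{r^{20}}
\;\simeq\;\frac{47775}{2048}\frac{\lambda^2v^8}{r^{18}},
\label{recoil}
\end{equation}
where we used
$\int d\tau\,v^2\tau^2r^{-20}=\frac1{18}\int d\tau\,r^{-18}$. The sum of
the coefficients in (\ref{1pi}) and (\ref{recoil}) is
\begin{equation}
\frac{216825+47775}{2048}=\frac{33075}{256},
\end{equation}
in exact agreement with (\ref{predict}).

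\section{Three-loop interactions and the conformal symmetry}

\subsection{Separated sources}

We first take three sources at distinct points, where no infrared
prescription is needed. Together with the probe, labeled $0$, they form
a tetrahedron with edges $\ell_{ij}$. Put $r_a=\ell_{0a}$, let $\ell$ be
the sum of all six edges, and let $P_i$ be the perimeter of the face
opposite to $i$.

The integral $T$ belongs to the dual Feynman graph. This graph has a
vertex for each face and a line of mass $\ell_{ij}$ for each edge. In
the time representation a line is $e^{-\ell_{ij}|t|}/2\ell_{ij}$, and
each ordering of the four vertices gives three energy denominators.
Squared propagators are obtained by differentiating in $r_a^2$. Summing
over the six assignments of sources to loops gives $T=48g^6V$, with
\begin{equation}
V=-\frac{\partial^3}{\partial r_1^2\,\partial r_2^2\,\partial r_3^2}
\left[\frac1{64\prod_{i<j}\ell_{ij}}
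\sum_{(ijkl)}\frac1{P_i\,(\ell-\ell_{ij}-\ell_{kl})\,P_l}\right].
\end{equation}
The sum is over the 24 permutations of $(0123)$. By (\ref{three}), the
three-loop four-body interaction through order $v^8$ is
\begin{equation}
L_{\mbox{\scriptsize 4-body}}=g^4v^8
\Bigl(\frac{50625}{512\,(r_1r_2r_3)^7}-\frac1{16}\Delta^3V\Bigr).
\label{fourbody}
\end{equation}
The first term is the prediction of supergravity.

To see that the second term is not zero, take the probe far away. The
integral then factorizes into
$\int\frac{d\omega}{2\pi}(\omega^2+r^2)^{-6}=\frac{63}{512}r^{-11}$ and
a two-loop integral over the three light lines, which equals
$1/(4P_0\ell_{12}\ell_{13}\ell_{23})$. The latter converges absolutely,
so the same limit can be taken after applying $\Delta^3$ to the
integrand. We obtain
\begin{equation}
-\frac1{16}\Delta^3V\;\sim\;-\frac{405405}{512}\,
\frac1{P_0\,\ell_{12}\ell_{13}\ell_{23}\;r^{17}}\qquad(r\to\infty).
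\label{tail}
\end{equation}
Its integral along a distant line does not vanish. The matrix model
thus differs from (\ref{sugra}) at three loops and order $v^8$, and no
field redefinition removes the difference.

\subsection{Coincident sources}

The tail (\ref{tail}) depends on the size of the source, and is
discarded by the continuation of section 5. A discrepancy nevertheless
remains. Set $r=1$, so that $u_a=k_a^2+1$, and define
\begin{equation}
I(n_1,n_2,n_3)=\int\prod_a\frac{d^dk_a}{(2\pi)^d}\,
\frac1{u_1^{n_1}u_2^{n_2}u_3^{n_3}\,k_{12}^2k_{13}^2k_{23}^2}.
\end{equation}
We need $I(2,2,2)$. Let $U=1/(k^2+1)$, let $\langle\cdots\rangle$ denote
$\int d^dk/(2\pi)^d$, and put
\begin{equation}
B_{np}(k)=\int\frac{d^dq}{(2\pi)^d}\frac1{(q^2+1)^n\,|q-k|^{2p}} .
\end{equation}
We integrate by parts \cite{ibp}, using $\partial_{k_1}\cdot k_{12}$ in
$I(2,2,2)$ and $\partial_{k_3}\cdot k_{32}$ in $I(3,1,2)$. In the first
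case a term odd under $k_1\leftrightarrow k_3$ drops out. The result is
\begin{align}
(d-5)I(2,2,2)&=2\langle U^2B_{31}B_{21}\rangle-2I(3,1,2),\label{ibp1}\\
(d-5)I(3,1,2)&=\langle U^3B_{11}B_{22}\rangle-\langle U^2B_{11}B_{32}\rangle
+2\langle U^3B_{11}B_{31}\rangle-2I(3,0,3).\label{ibp2}
\end{align}

All these terms are regular at $d=1$. There $B_{n1}$ and $B_{n2}$ are
the Fourier transforms of $-|t|G_n/2$ and $|t|^3G_n/12$. From (\ref{G}),
\begin{align}
B_{11}&=\tfrac12U-U^2,\qquad\qquad B_{21}=\tfrac14U+U^2-2U^3,\nonumber\\
B_{31}&=\tfrac3{16}U+\tfrac38U^2+\tfrac32U^3-3U^4,\nonumber\\
B_{22}&=\tfrac14U^2+3U^3-18U^4+16U^5,\\
B_{32}&=\tfrac3{16}U^2+U^3+9U^4-48U^5+40U^6 .\nonumber
\end{align}
With $\langle U^{n+1}\rangle=2^{-2n-1}\binom{2n}n$, the four brackets in
(\ref{ibp1}) and (\ref{ibp2}) are, in order of appearance,
\[
2^{-17}\times(6900,\;-4100,\;-5600,\;4650).
\]

In $I(3,0,3)$ the three massless lines combine in position space into a
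multiple of $|t|^{6-2d}$, whose Laplacian is minus the square of the
massless propagator. At $d=1$ this function is $-t^4/48$, so
\[
I(3,0,3)=-\frac1{24}\int_0^\infty dt\,t^4G_3^2=-6864\cdot2^{-17}.
\]
Then $I(3,1,2)=-6132\cdot2^{-17}$ and $I(2,2,2)=-6516\cdot2^{-17}$, and
therefore
\begin{equation}
T=\frac{8\lambda^3}{r^{15}}\,I(2,2,2)=-\frac{1629}{4096}\frac{\lambda^3}{r^{15}} .
\end{equation}

Finally $\Delta^3r^{-15}=120\cdot170\cdot228\,r^{-21}$. To the order
considered, (\ref{main}) becomes $g^2L=g^2L_{\rm sugra}+f(r)v^8$, with
\begin{equation}
f(r)=\frac{9009}{4096}\frac\lambda{r^{15}}
-\frac{33075}{256}\frac{\lambda^2}{r^{18}}
+\frac{39462525}{16384}\frac{\lambda^3}{r^{21}} .
\label{f}
\end{equation}
The supergravity coefficient of $\lambda^3v^8/r^{21}$ is $16875/1024$.
Adding the last term of (\ref{f}) gives the matrix-model value
$39732525/16384$.

\subsection{The special conformal transformation}

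We can now reverse the argument of \cite{jy}, and derive the
transformation from the action. As in that paper, we use variables in
which $L$ depends only on $r$, $v^2$ and $g^2$, and we vary about
constant $g^2$. At fixed $t$ the transformation (\ref{sct}), with $a$
left free, is
\begin{equation}
\delta x=2tx+(t^2+a)v,\qquad \delta g^2=6tg^2 .
\end{equation}
Put $p=g^2\partial L/\partial v$ and ${\cal E}=v\cdot p-g^2L$.
Dimensional analysis gives
$(x\cdot\partial_x+2v\cdot\partial_v+3g^2\partial_{g^2})L=L$. Hence, up to
a total derivative,
\begin{equation}
g^2\delta L=2x\cdot p+\dot a\,{\cal E}.
\end{equation}

For (\ref{sugra}) one has $p=(1+h{\cal E})v$ exactly. With the term
$fv^8$ this becomes $p=(1+h{\cal E}+64f{\cal E}^3+O(v^8))v$. Take
$a=a_0(r)+a_2(r){\cal E}^2$. After a partial integration,
\begin{equation}
g^2\delta L=\dot r\Bigl[(2rh+a_0'){\cal E}
+\bigl(128rf+\tfrac13a_2'\bigr){\cal E}^3\Bigr]+O(v^9).
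\end{equation}
A function of $x$ and $v$ can be a total derivative only if it is at most
linear in $v$. Both brackets must therefore vanish, and the solution
that decays at infinity is
\begin{equation}
a=\frac{3\lambda}{r^5}+v^4\Bigl(\frac{2079}{128}\frac\lambda{r^{13}}
-\frac{99225}{128}\frac{\lambda^2}{r^{16}}
+\frac{6230925}{512}\frac{\lambda^3}{r^{19}}\Bigr)+\cdots .
\label{newa}
\end{equation}

The velocity-independent term is exactly that of Jevicki and Yoneya,
with no two-loop or three-loop correction. In these variables, however,
no velocity-independent $a$ leaves the action invariant at order $v^8$.
The last term of (\ref{newa}) acts at the same order in $\lambda$ and
$v$ as the classical term $h^3v^8$. This is why the conformal symmetry
does not fix that coefficient in the matrix model.

\section{Concluding remarks}

Through three loops, the probe action (\ref{sugra}) holds in the matrix
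model up to order $v^6$, for any static sources. In the
three-dimensional theory this is because the only invariant of order
less than eight is the one fixed by $h$. At order $v^8$ a D-term
appears, and it receives contributions at one, two and three loops.

This does not contradict the duality with supergravity. The loop
expansion requires $\lambda\ll r^3$, whereas supergravity requires
$\lambda\gg r^3$ \cite{imsy}. What fails is the conjecture that the
classical terms agree loop by loop. Also, (\ref{fourbody}) is free of
infrared prescriptions, but (\ref{f}) refers to the continuation
defined in section 5. We do not claim that (\ref{f}) describes a source
in its threshold bound state.

The following problems remain.
\begin{enumerate}
\item Strong coupling. If $C$ grows like $h^2$, as the open-string disk
amplitude suggests, then $\Delta^2C/h^3\sim r^3/\lambda$, and the
supergravity coefficient would be recovered. To establish this one
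needs (\ref{main}) beyond perturbation theory.
\item Higher loops. The argument of section 4.1 applies at every loop
order. That of section 4.2 needs $L$ independent vectors in
${\mathbb R}^6$, and so applies through six loops. The corresponding
terms of $C$ remain to be evaluated.
\item Bound-state sources. By dimensional analysis, expectation values
of source operators of dimension six can contribute at order
$\lambda^3v^8/r^{21}$. They require the bound-state wave function.
\item Moving sources. The general four-body interaction needs the
invariants of several vector multiplets, for which four-point
amplitudes may no longer suffice.
\end{enumerate}

\end{document}
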